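\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
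\newcommand{\sHom}{R\mathcal{H}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kos}{\operatorname{Kos}}

\begin{document}

\title{Tilting sheaves from toric wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective toric Deligne--Mumford stack of Picard number at most two has a tilting sheaf, and so is derived equivalent to a finite-dimensional algebra. Borisov and Hua obtained this conclusion under the hypothesis that the anticanonical class is nef. We also treat a family of Picard number three, and a family of unbounded Picard number. The proofs come from a general construction, valid in any dimension, which carries a tilting sheaf backwards through a flip given by variation of GIT.
\end{abstract}

\subjclass[2020]{Primary 14F08; Secondary 14M25, 14L24, 16E35}
\maketitle
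\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex variety, or a smooth Deligne--Mumford stack with projective coarse space. An object $T\in\Db(X)$ is \emph{tilting} if it generates $\Db(X)$ as a thick subcategory and $\Hom(T,T[i])=0$ for all $i\neq0$. Such an object identifies $\Db(X)$ with the derived category of the finite-dimensional algebra $\End(T)$. If $T$ is a coherent sheaf we'll call it a \emph{tilting sheaf}, and if it is locally free a \emph{tilting bundle}. Now suppose that $X$ is toric. Must it have a tilting object?

King conjectured that a smooth projective toric variety always has one which is a sum of line bundles. This fails for surfaces, by an example of Hille and Perling \cite{HP1}, and for Fano varieties of Picard number three, by examples of Efimov \cite{Ef}. Those examples leave open the question for general tilting objects. A positive answer would follow from the conjecture, attributed to Orlov in \cite{Ef}, that every smooth projective toric stack has a full strong exceptional collection.

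Positive answers are known in several cases. Hille and Perling \cite{HP2} construct tilting bundles on all rational surfaces, working one blow-up at a time. Costa and Mir\'o-Roig \cite{CM} treat towers of projective bundles, which include the smooth toric varieties of Picard number two. Toric \emph{stacks} of Picard number two form a much larger class, because their extremal contractions can be small. For these the closest result to ours is that of Borisov and Hua \cite{BH}, who find a tilting sum of line bundles provided that $-K_X$ is nef. Tilting bundles on stacks of this kind are used to build non-commutative crepant resolutions, for instance in \cite{HN}. In a different direction, it is shown in \cite{Cox} that $\Db(X)$ sits inside a larger category, the Cox category, which does have a tilting object.

There is an obvious strategy for the general question. Kawamata \cite{Ka} proved that $\Db(X)$ has a full exceptional collection by running the toric minimal model program. Each step is a variation of GIT quotient, and removes some semiorthogonal pieces from the derived category \cite{BFK}. So we could start at the end of the program and work backwards, enlarging a tilting object as we go. The difficulty lies in the flips. A vector bundle on the flipped side usually stops being a vector bundle when we bring it back, and the pieces to be added have Exts in many degrees. In this paper we give a way to deal with both problems, under a transversality condition which is automatic in Picard number two.

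\subsection{Main results}

Our toric results are as follows. They are special cases of a criterion which we'll state in Section~\ref{sect.statement}.

\begin{keythm}\label{thm.A}
Let $X$ be a smooth toric Deligne--Mumford stack with projective coarse space. Then $X$ has a tilting sheaf in each of the following cases.
\begin{enumerate}
\item $X$ has Picard number at most two.
\item $X$ has Picard number three, and every toric prime divisor spans an extremal ray of the effective cone.
\item $X$ is a GIT quotient of a product of projective spaces by a non-trivial action of $\C^*$, for a generic linearization sufficiently close to the anticanonical one.
\end{enumerate}
\end{keythm}

The dimension is arbitrary, and in (1) and (2) there is no assumption on $K_X$. In (3) the Picard number is unbounded. If $\C^*$ acts on each factor with weights $0$ and $1$ only, then the quotient in (3) is a smooth variety. The simplest instances are the del Pezzo varieties $(\P^1)^{2n+1}/\!\!/\C^*$, for which tilting bundles were already known \cite{BDM,CT}.

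The inductive step has nothing to do with toric geometry. It applies to any \emph{wall-crossing} $X\dashrightarrow X'$ governed by a single one-parameter subgroup (Definition~\ref{def.wall}). A wall-crossing has a centre $\cZ$, and it replaces a weighted projective bundle $P\subset X$ over $\cZ$ with another one $F\subset X'$. We say that it is \emph{descending} if it does not increase the canonical class.

\begin{keythm}\label{thm.B}
Let $X\dashrightarrow X'$ be a descending wall-crossing whose centre has a tilting sheaf, and suppose that $X'$ has a tilting sheaf $T$. Then $X$ has a tilting object. If the derived restriction of $T$ to $F$ is a sheaf, for example if $T$ is a vector bundle, then $X$ has a tilting sheaf.
\end{keythm}

We do not answer the question for all toric varieties, and we do not produce strong exceptional collections. Section~\ref{sect.future} explains where the method stops.

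A few words on the proof. We use the `windows' of \cite{Se,HL,BFK}, and the wider windows of \cite{HLS}, to place $\Db(X')$ and $\Db(X)$ inside the derived category of a single Artin stack. We lift $T$ to a very distant window, and then widen that window one weight at a time. At each stage we remove the positive Exts by a standard procedure. It is the gluing of silting objects \cite{AI,LVY}, and it is close to Ringel's construction of tilting modules \cite{Ri} and to the methods of \cite{TU,HP2}. In general this procedure creates negative Exts. Here it doesn't, because the two kinds of object from which the result is built lie on opposite sides of the standard t-structure of the stack. Playing standard and costandard objects against a t-structure is also a familiar idea, see for example \cite{Bez}. What we add are the estimates which make it work for a flip, namely Propositions~\ref{prop.lift}, \ref{prop.nabla} and~\ref{prop.flatlift}.

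\subsection{Outline}

\begin{itemize}
\item Section~\ref{sect.examples} looks at two examples, and then states the general toric criterion, Theorem~\ref{thm.run}.
\item Section~\ref{sect.glue} contains the gluing construction.
\item Section~\ref{sect.windows} studies a single wall-crossing, and proves Theorem~\ref{thm.B}.
\item Section~\ref{sect.toric} controls the singularities of our sheaves in the toric case, so that the construction can be repeated. This gives Theorem~\ref{thm.run}, and then Theorem~\ref{thm.A}.
\end{itemize}
Appendix~\ref{app} collects the notation. All functors between derived categories, including restrictions, are derived.

\section{Examples and results}\label{sect.examples}

\subsection{Two examples}

\subsubsection{The standard flip}\label{sect.standardflip}

Let $R=\C[x_1,\ldots,x_b,y_1,\ldots,y_a]$ with $a\geq b\geq2$, graded by $\deg x_i=1$ and $\deg y_i=-1$. The stack $[\Spec R/\C^*]$ has two open substacks
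\[
X=\{y\neq0\}=\operatorname{Tot}\cO_{\P^{a-1}}(-1)^{\oplus b},\qquad
X'=\{x\neq0\}=\operatorname{Tot}\cO_{\P^{b-1}}(-1)^{\oplus a},
\]
with zero sections $P$ and $F$. For any $c$, the modules $R(-i)$ with $c\leq i<c+b$ generate a copy of $\Db(X')$. Those with $c\leq i<c+a$ generate a copy of $\Db(X)$ which contains it.

Imagine that this is the local picture of a flip of projective varieties, and that we're given a tilting bundle $T$ on $X'$. If we are lucky then near $F$ it is a sum of line bundles from one of these windows, and it lifts to a vector bundle. But $T$ was built for global reasons, and its degrees along $F$ may be spread far too widely for this.

So instead we take $c$ to be very large. For $c>0$ the lift of $\cO_{X'}$ is the ideal $(x_1,\ldots,x_b)^c$, since this has a linear resolution of length $b-1$. It isn't locally free, but it is still a sheaf, and it is flat over the $y$ variables. These are the two properties that we'll use.

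\subsubsection{A stack of Picard number two}

Let $(\C^*)^2$ act on $\C^{14}$, where the co-ordinates have degrees
\[
(1,0)\ \text{(nine times)},\quad(2,1),\quad(1,1),\quad(1,2),\quad(0,1)\ \text{(twice)},
\]
and let $X$ be the quotient for the chamber between $(2,1)$ and $(1,1)$. The anticanonical class $(13,6)$ is not nef, so the theorem of Borisov and Hua doesn't apply. Both extremal contractions of $X$ are small, so it is neither a blow-up nor a projective bundle.

If we rotate the stability condition away from $(13,6)$, we pass through a flip at $(1,1)$ and a second flip at $(1,2)$. We then reach a weighted projective bundle over $\P^1$, which disappears at $(0,1)$. The three steps remove $7$, $20$ and $26$ exceptional objects. Running our construction backwards through them gives a tilting sheaf on $X$, with $53$ distinct indecomposable summands. The reason it works is that the singularities created at the second flip involve only the two variables of degree $(0,1)$, and these are not among the equations of the locus $F$ for the first flip.

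\subsection{Statement of results}\label{sect.statement}

\subsubsection{Phases and runs}

Let $G$ be a diagonalizable group, whose character group $\Lambda$ has rank $r$. Let $V$ be a representation of $G$, with co-ordinates $v_1,\ldots,v_N$ of degrees $d_1,\ldots,d_N\in\Lambda$. We assume that some linear function on $\Lambda_\R$ is positive on every $d_i$, and we put
\[
\kappa=d_1+\ldots+d_N .
\]
For $\theta\in\Lambda_\R$, let $U_\theta\subset V$ be the set of points $u$ such that $\theta$ lies in the cone spanned by the degrees of the co-ordinates which are non-zero at $u$.

Call a proper subspace of $\Lambda_\R$ \emph{special} if it is spanned by a subset of the degrees. If $\theta$ lies in no special subspace then $X_\theta=[U_\theta/G]$ is either empty, or a smooth toric Deligne--Mumford stack with projective coarse space. We'll call it a \emph{phase}. Every such toric stack is a phase of its Cox construction \cite{BCS}, and then $r$ is the Picard number and $\kappa$ is the anticanonical class.

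A \emph{wall point} is a point $\theta_0$ which lies in exactly one special subspace, this being a hyperplane. Suppose that a path crosses the hyperplane at $\theta_0$. Let $\lambda\colon\Lambda\to\Z$ be the surjection which vanishes on the hyperplane, and is positive on the side that the path enters. We divide the co-ordinates into three sets
\begin{equation}\label{eq.xyz}
x=\{v_i:\lambda(d_i)>0\},\qquad y=\{v_i:\lambda(d_i)<0\},\qquad z=\{v_i:\lambda(d_i)=0\}.
\end{equation}
The \emph{centre} of the crossing is the phase $\cZ$ defined by the co-ordinates $z$, the character group $\ker\lambda$, and the point $\theta_0$. If $\cZ$ is empty then $U_\theta$ doesn't change (Lemma~\ref{lem.toricwall}), and we ignore the crossing.

\begin{defn}
A \emph{run} for a phase $X=X_\theta$ is a path from $\theta$ to a point with empty phase, such that the path meets the special subspaces only by crossing at finitely many wall points, and $\lambda(\kappa)\leq0$ at each crossing with non-empty centre.
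\end{defn}

A run gives a sequence of phases $X=X_0,X_1,\ldots,X_m=\varnothing$. Write $\lambda_i$, $x(i)$, $y(i)$ and $\cZ_i$ for the data of the $i^{\text{th}}$ step, from $X_{i-1}$ to $X_i$. The locus created by this step is
\[
F_i=\{y(i)=0\}\subset X_i .
\]
We'll call the step a \emph{flip} if $x(i)$ has at least two elements.\footnote{So we count flops as flips, and we also allow $y(i)$ to have only one element.}

\begin{defn}\label{def.transverse}
A run is \emph{transverse} if the following holds whenever $i<j$ and the $j^{\text{th}}$ step is a flip: if the co-ordinates $x(j)$ have a common zero on $F_i$, then $x(j)\cap y(i)=\varnothing$.
\end{defn}

In other words, each $F_i$ must meet the co-ordinate subspaces of all later flips transversely.

\subsubsection{The criterion}

\begin{thm}\label{thm.run}
Suppose that $X$ has a transverse run, all of whose centres have tilting bundles. Then $X$ has a tilting sheaf. It is locally free outside the union of the loci $\{x(j)=0\}$, where $j$ ranges over the flips.
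\end{thm}

If there are no flips then the result is a tilting bundle. This lets us check the hypothesis on the centres recursively.

\subsection{Future directions}\label{sect.future}

The main problem is to remove the transversality hypothesis. The ideal $(x_1,\ldots,x_b)^c$ from Section~\ref{sect.standardflip} has a non-zero $\operatorname{Tor}_1$ against $R/(x_1,x_2)$. So if $x_1$ and $x_2$ are both among the equations of the next locus $F$, the restriction of our sheaf to $F$ need not be a sheaf. Theorem~\ref{thm.B} still gives a tilting complex after one such step, but we don't know how to continue from there. We also don't know whether the sheaves in Theorem~\ref{thm.A} can always be replaced by vector bundles.

\section{Gluing tilting objects}\label{sect.glue}

In this section we work inside the bounded derived category of a quotient stack. If a thick subcategory $\cW$ has a tilting object $T$, then $\cW$ is equivalent to the homotopy category of bounded complexes whose terms are summands of finite sums of copies of $T$ \cite{Ke}.

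\begin{lem}\label{lem.glue}
Let $\cW$ and $\cB$ be thick subcategories with $\Hom(\cB,\cW)=0$, having tilting objects $T$ and $\Delta$. Suppose there is an exact triangle
\[
E\longrightarrow\Delta\longrightarrow\nabla
\]
with $E\in\cW$ and $\Hom(\cW,\nabla)=0$. Let $\cL$ be the closure under extensions and summands of $\Delta$ and the $T[-i]$ for $i\geq0$. Let $\cR$ be the same closure of $\nabla$ and the $T[i]$ for $i\geq0$.

Then there is an object $T'\in\cL\cap\cR$ such that $T\oplus T'$ generates $\langle\cW,\cB\rangle$, and has no self-Exts of positive degree.
\end{lem}

\begin{proof}
Write $E$ as a complex as above. Its stupid truncations form a triangle $E^{\geq1}\to E\to E^{\leq0}$. Let $T'$ be the cone on the composite $E^{\geq1}\to E\to\Delta$. Using the octahedral axiom we have two triangles
\[
\Delta\longrightarrow T'\longrightarrow E^{\geq1}[1],\qquad\qquad
E^{\leq0}\longrightarrow T'\longrightarrow\nabla .
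\]
The first shows that $T'\in\cL$, and that $T$ and $T'$ generate $\Delta$. The second shows that $T'\in\cR$.

Since $T$ also lies in $\cL\cap\cR$, it remains to show that $\Hom(\cL,\cR[k])=0$ for $k>0$. We check this on generators. There are no maps of any degree from $\Delta$ to $T$, or from $T$ to $\nabla$. The group $\Hom(T[-i],T[j+k])$ vanishes for $i,j\geq0$ because $T$ is tilting. Finally $\Hom(\Delta,\nabla[k])=\Hom(\Delta,\Delta[k])=0$, since $E\in\cW$.
\end{proof}

To get a tilting object we must also exclude Exts of negative degree. We'll do this by reading the two memberships in the opposite order, and looking at maps from $\cR$ to $\cL$.

\section{Tilting objects from windows}\label{sect.windows}

\subsection{General theory}

Let $G$ be a diagonalizable group with character group $\Lambda$. Let it act on a smooth connected quasi-projective variety $U$, with a projective good quotient $B$. We write $\cU=[U/G]$, and $\pi\colon\cU\to B$ for the quotient map. The functor $\pi_*$ takes invariants, so it is exact and preserves coherence. For $\chi\in\Lambda$ we let $\cO(-\chi)$ be the trivial line bundle with a generator of degree $\chi$.

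Fix a surjection $\lambda\colon\Lambda\to\Z$, or equivalently a subgroup $\C^*\subset G$. We'll refer to the resulting $\Z$-grading as the \emph{weight}. Over affine open sets in $B$, let $S_x\subset U$ be cut out by the functions of positive weight, and $S_y\subset U$ by the functions of negative weight. These are the sets of points which have a limit under $\C^*$ in one direction or the other. Their intersection is the fixed locus $\sigma\colon Z\hookrightarrow U$, which we take to be non-empty.

All three are smooth. Moreover by \cite{BB}, over small affine open sets $\Spec A\subset Z$ we have
\begin{equation}\label{eq.BB}
S_y=\Spec A[x_1,\ldots,x_b],\qquad S_x=\Spec A[y_1,\ldots,y_a],
\end{equation}
where the $x_k$ have positive weights and the $y_k$ have negative weights. Along $Z$, the $x_k$ give a basis for the conormal bundle of $S_x$. Let $p$ be the sum of the weights of the $x_k$, and let $-q$ be the sum of the weights of the $y_k$.

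\begin{defn}\label{def.wall}
These data form a \emph{wall-crossing} $X\dashrightarrow X'$ with centre $\cZ$ if the numbers $a,b,p,q$ are constant along $Z$, and
\[
X=[(U\setminus S_y)/G],\qquad X'=[(U\setminus S_x)/G],\qquad\cZ=[Z/(G/\C^*)]
\]
are proper Deligne--Mumford stacks. It is \emph{descending} if $q\geq p$. We put $F=[(S_y\setminus Z)/G]\subset X'$.
\end{defn}

We allow $b=0$, in which case $X'$ is empty and has the tilting bundle $0$.

Every object of $\Db([Z/G])$ splits into its weight components. Tensoring with a character identifies the objects of any given weight with $\Db(\cZ)$. For integers $c\leq n$, the \emph{window}
\[
\cW[c,n)\subset\Db(\cU)
\]
is the thick subcategory of objects $E$ such that the weights of $\sigma^*E$ lie in $[c,n)$. It contains $\cO(-\chi)$ whenever $\lambda(\chi)\in[c,n)$. The following result is the abelian case of the main theorem of \cite{HL}, see also \cite[Section~3]{BFK}.

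\begin{thm}\label{thm.windows}
For every $c\in\Z$, restriction gives equivalences
\[
\cW[c,c+p)\xrightarrow{\ \sim\ }\Db(X'),\qquad\cW[c,c+q)\xrightarrow{\ \sim\ }\Db(X).
\]
\end{thm}

We'll also use two forms of Nakayama's lemma.

\begin{lem}\label{lem.nak}
\leavevmode
\begin{enumerate}
\item Let $R$ be either of the graded rings in \eqref{eq.BB}, and let $M$ be a bounded complex of finitely generated graded $R$-modules. If the weights of $M\otimes^L_RA$ lie in a set $J$, then $M$ lies in the thick subcategory generated by the $R(-i)$ with $i\in J$.
\item Let $M$ be a bounded complex of finitely generated modules over a noetherian local ring, and let $K$ be the Koszul complex on some elements of the maximal ideal. If $H^t(M\otimes K)=0$ then $H^t(M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), say that $R$ is non-negatively graded and $M\not\simeq0$. Let $i$ be the lowest weight in which $M$ has cohomology. Then $M_i\simeq(M\otimes^L_RA)_i$, so $i\in J$, and $M_i$ is perfect because $A$ is regular. Passing to the cone on $M_i\otimes_AR(-i)\to M$ deletes this weight from $M\otimes^L_RA$ and leaves the other weights alone. Now use induction on the number of weights.

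For (2) it is enough to treat one element $f$, and then $H^t(M)/fH^t(M)$ injects into $H^t(M\otimes K)$.
\end{proof}

\subsection{Lifting to a distant window}

Let $T$ be a coherent sheaf on $X'$, and let $\tilde T\in\cW[c,c+p)$ be its lift under Theorem~\ref{thm.windows}.

\begin{prop}\label{prop.lift}
For $c\gg0$, the object $\tilde T$ has no cohomology sheaves in positive degrees. If $T|_F$ is a sheaf, then for $c\gg0$ both $\tilde T|_{S_y}$ and $\tilde T$ are sheaves.
\end{prop}

\begin{proof}
We can assume that $b>0$. Work over one of finitely many charts $\Spec A\subset Z$ as in \eqref{eq.BB}, and let $M$ be the complex of graded $A[x]$-modules corresponding to $\tilde T|_{S_y}$. By Lemma~\ref{lem.nak}(1), it is built from the modules $A[x](-i)$ with $c\leq i<c+p$.

Each of these modules vanishes in weights below $c$. Its local cohomology along $x=0$ lives in weights at most $i-p$, so this vanishes in weights $c$ and above. The same two statements therefore hold for $M$, and so
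\begin{equation}\label{eq.truncation}
M_j\simeq
\begin{cases}
R\Gamma\big(\Spec A[x]\setminus\{x=0\},\;T|_F\big)_j&j\geq c,\\
0&j<c.
\end{cases}
\end{equation}
The complex $T|_F$ doesn't depend on $c$, and its cohomology sheaves lie in non-positive degrees. By Serre vanishing, they have no higher cohomology in weights $j\geq c$ once $c$ is large. So $M$ has cohomology only in non-positive degrees, and only in degree zero if $T|_F$ is a sheaf.

Now $S_y\subset U$ is locally cut out by a regular sequence. By Lemma~\ref{lem.nak}(2), the corresponding cohomology sheaves of $\tilde T$ vanish along $Z$. Their supports are closed and $G$-invariant, and every orbit in $S_x$ has a point of $Z$ in its closure, so they vanish along $S_x$. Outside $S_x$ we have $\tilde T=T$.
\end{proof}

\subsection{Widening the window}

From now on the wall-crossing is descending. Fix $c$, and take $n$ with $c+p\leq n<c+q$. We want to pass from $\cW[c,n)$ to $\cW[c,n+1)$.

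\subsubsection{The new piece}

Let $\iota\colon S_x\to U$ be the inclusion, $\cN$ its normal bundle, and $\varpi\colon S_x\to Z$ the projection. For an object $Q\in\Db([Z/G])$ of weight $n$, define
\begin{equation}\label{eq.Delta}
\Delta(Q)=\iota_*(\varpi^*Q\otimes\det\cN)[-b].
\end{equation}
The next lemma is known \cite{HL,HLS,BFK}. We include the proof since the shift in \eqref{eq.Delta} matters to us.

\begin{lem}\label{lem.sod}
The functor $\Delta$ is fully faithful, and $(\sigma^*\Delta(Q))_n\simeq Q$. If $\cB_n\simeq\Db(\cZ)$ denotes its image, then there is a semiorthogonal decomposition
\[
\cW[c,n+1)=\big\langle\,\cW[c,n),\;\cB_n\,\big\rangle .
\]
\end{lem}

\begin{proof}
We have $\iota^!E=\iota^*E\otimes\det\cN[-b]$, so for any $E\in\Db(\cU)$
\[
\Hom(\Delta(Q),E)=\Hom(\varpi^*Q,\iota^*E)=\Hom\big(Q,(\varpi_*\iota^*E)_n\big).
\]
If $E\in\cW[c,n+1)$, then the natural map $(\varpi_*\iota^*E)_n\to(\sigma^*E)_n$ is an isomorphism. Indeed by Lemma~\ref{lem.nak}(1) it is enough to check this on the modules $A[y](-i)$ with $i\leq n$, where it is clear.

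By the Koszul resolution, $\iota^*\Delta(Q)$ is built from the objects $\varpi^*Q\otimes\bigwedge^k\cN[-k]$ for $0\leq k\leq b$, and the unit of adjunction is the inclusion of the piece with $k=0$. Along $Z$ the other pieces have weights in $[n-p,n)$. So $\Delta(Q)$ lies in $\cW[c,n+1)$, the functor $\Delta$ is left adjoint to $E\mapsto(\sigma^*E)_n$, and the unit is an isomorphism. The kernel of this right adjoint is $\cW[c,n)$, which gives the decomposition.
\end{proof}

The categories $\Db(X')$ and $\Db(\cZ)$ are smooth and proper \cite{BLS}, so they are admissible in any Ext-finite category which contains them \cite{BK}. Therefore Lemma~\ref{lem.sod} shows that $\cW[c,n)$ is admissible in $\cW[c,c+q)\simeq\Db(X)$. In particular there is an exact triangle
\begin{equation}\label{eq.nabla}
E\longrightarrow\Delta(Q)\longrightarrow\nabla(Q)
\end{equation}
with $E\in\cW[c,n)$ and $\Hom(\cW[c,n),\nabla(Q))=0$.

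\subsubsection{The estimate}

\begin{prop}\label{prop.nabla}
Let $Q$ be a coherent sheaf of weight $n$. Then the cohomology sheaves of $\Delta(Q)$ lie in non-negative degrees, and those of $\nabla(Q)$ lie in non-positive degrees.
\end{prop}

\begin{proof}
The first claim is immediate from \eqref{eq.Delta}. For the second, write $\nabla=\nabla(Q)$. The window $\cW[c,n)$ is preserved by tensoring with line bundles pulled back from $B$. Using the powers of an ample line bundle, we deduce that
\begin{equation}\label{eq.localorth}
\pi_*\sHom(E',\nabla)=0\qquad\text{for all }E'\in\cW[c,n).
\end{equation}

Suppose that the top cohomology sheaf $\mathcal H$ of $\nabla$ lies in a degree $t>0$. Its support contains a point $u\in U$ whose $G$-orbit is closed. There are two cases.
\begin{enumerate}
\item[(a)] Suppose $u\notin Z$. Then the orbit of $u$ is disjoint from $S_x$, so $\pi(u)$ lies outside the closed set $\pi(S_x)$. Over the complement of this set $\Delta(Q)$ vanishes, and so $\nabla\simeq E[1]$. Taking $E'=E$ in \eqref{eq.localorth}, we see that the identity of $\nabla$ is zero over an affine neighbourhood of $\pi(u)$. This is a contradiction.

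\item[(b)] Suppose $u\in Z$. The fibre $\mathcal H\otimes\C(u)=H^t(\nabla\otimes^L\C(u))$ is non-zero, and its weights lie in $[c,n]$. By \eqref{eq.nabla} and Lemma~\ref{lem.sod}, the weight $n$ part of $\nabla\otimes^L\C(u)$ is $Q\otimes^L_{\cO_Z}\C(u)$, which has no cohomology in positive degrees. So the fibre has a non-zero component of some weight $i\in[c,n)$.

Over an affine neighbourhood of $\pi(u)$, the sections of $\mathcal H$ surject onto this fibre, and they do so compatibly with weights because $u$ is fixed by $\C^*$. Hence $\mathcal H$ has a non-zero section of some degree $\chi\in\Lambda$ with $\lambda(\chi)=i$. This contradicts \eqref{eq.localorth} for $E'=\cO(-\chi)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The construction}

Let $T$ be a tilting sheaf on $X'$, and let $\tilde T$ be its lift for a value of $c$ as in Proposition~\ref{prop.lift}. Take a tilting sheaf on $\cZ$. For each $n\in[c+p,c+q)$, twist it by a character to get a sheaf $Q_n$ of weight $n$, and put
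\[
\Delta_n=\Delta(Q_n),\qquad\nabla_n=\nabla(Q_n).
\]
Let $\cL$ be the closure under extensions and summands of all the objects $\tilde T[-i]$ and $\Delta_n[-i]$ for $i\geq0$. Let $\cR$ be the same closure of all the $\tilde T[i]$ and $\nabla_n[i]$ for $i\geq0$.

\begin{prop}\label{prop.construct}
The window $\cW[c,c+q)$ has a tilting object which lies in $\cL\cap\cR$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq.negative}
\Hom(\cR,\cL[k])=0\qquad\text{for }k<0 .
\end{equation}
It is enough to check that there are no maps of negative degree from $\tilde T$ or $\nabla_n$, to $\tilde T$ or $\Delta_{n'}$. When the target is $\Delta_{n'}$, this follows from Propositions~\ref{prop.lift} and~\ref{prop.nabla}. For maps from $\tilde T$ to itself it follows from Theorem~\ref{thm.windows}.

For the last case, Lemma~\ref{lem.sod} gives a triangle $C\to\nabla_n\to C'$, where $C'\in\cW[c,c+p)$ and $C$ is generated by the categories $\cB_{n'}$. The object $C$ is supported on $S_x$, and it has no maps of any degree to $\tilde T$. So
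\[
\Hom(\nabla_n,\tilde T[k])=\Hom(C',\tilde T[k])=\Hom_{X'}(\nabla_n|_{X'},T[k]).
\]
This vanishes for $k<0$ by Proposition~\ref{prop.nabla}, because $T$ is a sheaf. We have proved \eqref{eq.negative}.

Now we show by induction that each $\cW[c,n)$, for $c+p\leq n\leq c+q$, has a tilting object $T_n\in\cL\cap\cR$. We start with $T_{c+p}=\tilde T$. Given $T_n$, apply Lemma~\ref{lem.glue} to $T_n$, $\Delta_n$ and the triangle \eqref{eq.nabla}. This produces a generator $T_{n+1}\in\cL\cap\cR$ of $\cW[c,n+1)$ with no self-Exts of positive degree. By \eqref{eq.negative} it has none of negative degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
By Theorem~\ref{thm.windows}, the object of Proposition~\ref{prop.construct} restricts to a tilting object on $X$. If $T|_F$ is a sheaf then so is $\tilde T$. In that case the objects of $\cL$ have cohomology in non-negative degrees and the objects of $\cR$ have cohomology in non-positive degrees, so anything in $\cL\cap\cR$ is a sheaf.
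\end{proof}

\section{Toric calculations}\label{sect.toric}

We return to the setting of Section~\ref{sect.statement}.

\subsection{Toric walls}

Consider a path crossing at a wall point $\theta_0$, and divide the co-ordinates as in \eqref{eq.xyz}. Let $U=U_{\theta_0}$, and let $Z=U\cap\{x=y=0\}$. The following is standard.

\begin{lem}\label{lem.toricwall}
We have $U\cap\{x=0\}=\A^y\times Z$ and $U\cap\{y=0\}=\A^x\times Z$. The semistable locus is $U\setminus\{y=0\}$ just before the crossing, and $U\setminus\{x=0\}$ just after it. If $Z\neq\varnothing$ then these data form a wall-crossing, which is descending exactly when $\lambda(\kappa)\leq0$.
\end{lem}

\begin{proof}
Since $\lambda(\theta_0)=0$, if $\theta_0$ is a non-negative combination of degrees from $y\cup z$ then only those from $z$ can occur. The same holds for $x\cup z$, and this gives the first statement.

For $\theta$ near $\theta_0$ we have $U_\theta\subset U$. Take $u\in U$, and consider the cone on the degrees of its non-zero co-ordinates. If $\theta_0$ is in the interior of this cone then $u$ is semistable on both sides, and it has non-zero co-ordinates in both $x$ and $y$. Otherwise $\theta_0$ is in the relative interior of a face spanning a special subspace, which must be $\lambda^\perp$. Then $u$ has $x=0$ or $y=0$. It is semistable before the crossing exactly when $y\neq0$, and afterwards exactly when $x\neq0$.

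We can move $\theta_0$ to a rational point without changing $U$, so $U$ is a GIT semistable locus. Its good quotient is projective, because $V$ has no non-constant invariant functions. The stacks $X$, $X'$ and $\cZ$ are all phases, so they are proper and Deligne--Mumford. Finally $\lambda(\kappa)=p-q$.
\end{proof}

\subsection{Keeping track of singularities}

To apply Theorem~\ref{thm.B} repeatedly, we need to know in which directions our sheaves are flat. Let $\cS$ be a collection of sets of co-ordinates. We'll say that such a set \emph{vanishes at} a point $u\in V$ if all of its elements do. Let $I(u)$ be the set of co-ordinates which belong to no member of $\cS$ vanishing at $u$. For a complex $E$ defined near $u$, let $\Kos_u(E)$ be the tensor product of the stalk $E_u$ with the Koszul complex on the functions
\[
v-v(u),\qquad v\in I(u).
\]

\begin{defn}\label{def.flat}
A bounded complex $E$ of coherent sheaves on an open subset of $V$ is \emph{$\cS$-flat} if $\Kos_u(E)$ has cohomology only in degree zero, for every closed point $u$ of that subset.
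\end{defn}

By Lemma~\ref{lem.nak}(2) and the local criterion for flatness, this says that $E$ is a sheaf, and that at each point $u$ it is flat over the co-ordinate space $\A^{I(u)}$. In particular $E$ is locally free at any point where no member of $\cS$ vanishes.

Now take a descending toric wall-crossing $X\dashrightarrow X'$. Put $\cS^+=\cS\cup\{x\}$ if $x$ has at least two elements, and $\cS^+=\cS$ otherwise.

\begin{prop}\label{prop.flatlift}
Suppose that every member of $\cS$ which vanishes at some point of $F$ is disjoint from $y$. If $T$ is an $\cS$-flat sheaf on $X'$, then for $c\gg0$ its lift $\tilde T$ is $\cS^+$-flat.
\end{prop}

\begin{proof}
We can assume that $x\neq\varnothing$. By hypothesis $T$ is flat over $\A^y$ along $F$, so $T|_F$ is a sheaf. Choose $c$ as in the proof of Proposition~\ref{prop.lift}. Outside $S_x$ we have $\tilde T=T$, and there is nothing to prove. So take a point
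\[
u=(0,y_u,z_u)\in S_x,
\]
and let $u_0=(0,0,z_u)\in Z$. Form $I(u)$ with respect to $\cS^+$, and put $J=I(u)\cap z$.

Consider any point $u'=(x',0,z_u)$ with $x'\neq0$. A member of $\cS$ which vanishes at $u'$ is disjoint from $y$. It therefore vanishes at $u$ as well, and so it is disjoint from $J$. It follows that $T$ is flat over $\A^{y\cup J}$ at $u'$, and $T|_F$ is flat over $\A^J$ at $u'$.

The locus in $S_y\setminus Z$ where $T|_F$ is not flat over $\A^J$ is closed and $\C^*$-invariant. Its image in $Z$ is closed, since $(S_y\setminus Z)/\C^*\to Z$ is proper, and we've just seen that this image misses $u_0$. Choose an affine neighbourhood $\Spec A\subset Z$ of $u_0$ which avoids it. Let $M$ be the graded $A[x]$-module corresponding to $\tilde T|_{S_y}$. By \eqref{eq.truncation}, for $j\geq c$ the module $M_j$ is the only cohomology of the weight $j$ part of the \v Cech complex of $T|_F$, for the cover by the sets $\{x_k\neq0\}$. This is a finite complex of flat $\C[J]$-modules, and $M_j$ sits at its left-hand end, so $M_j$ is flat over $\C[J]$.

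Thus the derived restriction of $\tilde T$ to $\{y=0\}$ is a sheaf which is flat over $\A^J$ near $u_0$. By the local criterion, $\tilde T$ is flat over $\A^{y\cup J}$ at $u_0$.

If $x$ is a single co-ordinate then we can say more. By \eqref{eq.truncation}, multiplication by $x$ is an isomorphism $M_j\to M_{j+p}$ for all $j\geq c$, so
\[
M=\C[x]\otimes\bigoplus_{c\leq j<c+p}M_j .
\]
This is flat over $\C[x\cup J]$, so $\tilde T$ is flat over $\A^{x\cup y\cup J}$ at $u_0$.

If $x$ has at least two elements then it is a member of $\cS^+$ vanishing at $u$, and $I(u)\subset y\cup J$. So in both cases $\tilde T$ is flat over $\A^{I(u)}$ at $u_0$. The locus where it is flat over this space is open and $G$-invariant, and $u_0$ lies in the closure of the orbit of $u$. So this locus contains $u$.
\end{proof}

\begin{prop}\label{prop.step}
In the situation of Proposition~\ref{prop.flatlift}, suppose that $T$ is tilting and that the centre has a tilting bundle. Then $X$ has an $\cS^+$-flat tilting sheaf.
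\end{prop}

\begin{proof}
Apply Proposition~\ref{prop.construct}, taking the $Q_n$ to be vector bundles, and form $\Kos_u$ with respect to $\cS^+$. A vector bundle on $S_x$ has projective dimension $b$ over $U$. So by \eqref{eq.Delta}, each $\Delta_n$ is locally a complex of free modules in degrees $0,\ldots,b$. The functions $v-v(u)$ form a regular sequence, so $\Kos_u(\Delta_n)$ has cohomology only in non-negative degrees. By Proposition~\ref{prop.flatlift} the same is true for $\tilde T$, and hence for every object of $\cL$.

On the other hand, an object of $\cR$ has cohomology only in non-positive degrees, and applying $\Kos_u$ preserves this. So every object of $\cL\cap\cR$ is $\cS^+$-flat. Now restrict to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.run}]
Let $\cS_i$ be the collection of the sets $x(j)$, for those $j>i$ such that the $j^{\text{th}}$ step is a flip. We claim that $X_i$ has an $\cS_i$-flat tilting sheaf. This is trivial for $X_m=\varnothing$. If it holds for $X_i$, then Definition~\ref{def.transverse} is exactly the hypothesis that we need to apply Proposition~\ref{prop.step} to the $i^{\text{th}}$ step. Since $\cS_i^+=\cS_{i-1}$, the claim holds for $X_{i-1}$. The case $i=0$ is the theorem.
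\end{proof}

\subsection{Finding transverse runs}

We now prove the three parts of Theorem~\ref{thm.A}, by finding a suitable run in each case.

\subsubsection{Picard number at most two}\label{sect.ranktwo}

If $r=0$ then $X$ is the classifying stack of a finite abelian group, and the regular representation is a tilting bundle. If $r=1$ then moving $\theta$ through the origin is a run with a single step. It has $x=\varnothing$, and its centre has rank zero. So by Theorem~\ref{thm.run}, every phase of rank one has a tilting bundle.

Let $r=2$. The degrees lie in an open half-plane, so their rays are linearly ordered. We can assume that $\theta$ is not proportional to $\kappa$. Rotate $\theta$ away from $\kappa$ until it leaves the cone spanned by the degrees. At each crossing $\kappa$ lies behind us, so this is a run. Its centres have rank one, so they have tilting bundles. The set $x(i)$ consists of the co-ordinates whose degrees lie strictly beyond the $i^{\text{th}}$ ray that we cross. Hence for $i<j$ we have $x(j)\subset x(i)$, and this is disjoint from $y(i)$. The run is transverse, and part (1) follows.

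For later use, notice that if the degrees lie on only two rays then this run has a single step, with $x=\varnothing$. In that case we get a tilting bundle.

\subsubsection{Degrees in convex position}

In the situation of part (2), slice $\Lambda_\R$ by an affine plane meeting every ray of the effective cone. The cone becomes a convex polygon, each degree becomes a vertex, and $\kappa$ becomes an interior point. Choose $\theta$ general in its chamber, and move it in a straight line directly away from $\kappa$ until it leaves the polygon. This is a run. Each step crosses a diagonal or an edge, which we'll call a chord. The degrees of its centre lie on the two rays at the ends of the chord, so the centre has a tilting bundle by Section~\ref{sect.ranktwo}.

Let $i<j$, where the $j^{\text{th}}$ step is a flip, and suppose that $x(j)$ vanishes at a point of $F_i$. By Lemma~\ref{lem.toricwall}, this point has a non-zero co-ordinate belonging to each end of the $i^{\text{th}}$ chord. So $\lambda_j\leq0$ along that chord. The part of the polygon where $\lambda_j>0$ is therefore a convex set on which $\lambda_i$ has no zeros. Since $x(j)\neq\varnothing$ the $j^{\text{th}}$ chord is a diagonal, so this set contains the points of our path just after the $j^{\text{th}}$ crossing. At those points $\lambda_i>0$. Hence $\lambda_i$ is positive on the whole set, and $x(j)\subset x(i)$. The run is transverse, which proves part (2).

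\subsubsection{Quotients of products of projective spaces}

Let $\C^*$ act non-trivially on $\P^{n_1}\times\ldots\times\P^{n_k}$, and choose homogeneous co-ordinates $v_{l,\alpha}$ on the $l^{\text{th}}$ factor, with weights $w_{l,\alpha}$. The GIT quotients are phases for $\Lambda=\Z^k\oplus\Z$, where $v_{l,\alpha}$ has degree $(e_l,w_{l,\alpha})$. The anticanonical linearization is $\kappa$.

Let $\omega=(\omega_1,\ldots,\omega_k)$ be a choice of one weight occurring in each factor, and define
\[
\lambda_\omega(s_1,\ldots,s_k,t)=t-\sum_l s_l\omega_l .
\]
A special subspace which meets the region where all $s_l>0$ must contain a degree from each factor, so it is one of the hyperplanes $\lambda_\omega^\perp$. When we cross this hyperplane with $t$ increasing, we have
\[
x=\{v_{l,\alpha}:w_{l,\alpha}>\omega_l\},\qquad y=\{v_{l,\alpha}:w_{l,\alpha}<\omega_l\}.
\]
The centre is the product over $l$ of the projective spaces on the co-ordinates of weight $\omega_l$. It has a tilting bundle, namely the exterior product of tilting bundles on the factors.

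Take $\theta$ close enough to $\kappa$ that all $s_l>0$, and that $\lambda_\omega(\theta)>0$ whenever $\lambda_\omega(\kappa)>0$. Moving it within its chamber, we can assume that the numbers $\sum_ls_l\omega_l$ are distinct. Now increase $t$ until the phase is empty. We only cross hyperplanes with $\lambda_\omega(\theta)<0$, and these have $\lambda_\omega(\kappa)\leq0$, so we get a run.

Let $\omega$ and $\omega'$ label its $i^{\text{th}}$ and $j^{\text{th}}$ steps. A point of $F_i$ has a non-zero co-ordinate of weight $\omega_l$ in the $l^{\text{th}}$ factor, for every $l$. If $x(j)$ vanishes at this point then $\omega_l\leq\omega'_l$ for every $l$, and so $x(j)\cap y(i)=\varnothing$. The run is transverse. This proves part (3), and completes the proof of Theorem~\ref{thm.A}.\qed

\appendix
\section{List of notations}\label{app}

\begin{center}
\begin{tabular}{p{2.4cm}p{8.8cm}p{2.4cm}}
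$G$, $\Lambda$ & diagonalizable group, and its characters & \S\ref{sect.statement}\\
$\kappa$ & sum of the degrees of the co-ordinates & \S\ref{sect.statement}\\
$x$, $y$, $z$ & co-ordinates of positive, negative and zero weight & \eqref{eq.xyz}\\
$S_x$, $S_y$, $Z$ & the loci $x=0$ and $y=0$, and their intersection & \eqref{eq.BB}\\
$X$, $X'$, $\cZ$ & the two sides of a wall-crossing, and its centre & Def.~\ref{def.wall}\\
$F$ & the locus created in $X'$ & Def.~\ref{def.wall}\\
$p$, $q$ & widths of the windows for $X'$ and $X$ & Thm.~\ref{thm.windows}\\
$\cW[c,n)$ & window with weights in $[c,n)$ & \S\ref{sect.windows}\\
$\tilde T$ & lift of a sheaf to a distant window & Prop.~\ref{prop.lift}\\
$\Delta$, $\nabla$ & the new piece of a window, and its mutation & \eqref{eq.Delta}, \eqref{eq.nabla}\\
$\cS$, $I(u)$ & singular directions, and flat directions at $u$ & Def.~\ref{def.flat}
\end{tabular}
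\end{center}

\begin{thebibliography}{BDM}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem[B+]{Cox} M.~Ballard, C.~Berkesch, M.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon and J.~Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem[BDM]{BDM} M.~Ballard, A.~Duncan and P.~McFaddin, \emph{Derived categories of centrally-symmetric smooth toric Fano varieties}, Math. Nachr. \textbf{295} (2022).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[BLS]{BLS} D.~Bergh, V.~Lunts and O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016).

\bibitem[Be]{Bez} R.~Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory \textbf{7} (2003).

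\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990).

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[BH]{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009).

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Exceptional collections on certain Hassett spaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[CM]{CM} L.~Costa and R.~M.~Mir\'o-Roig, \emph{Tilting sheaves on toric varieties}, Math. Z. \textbf{248} (2004).

\bibitem[Ef]{Ef} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. \textbf{90} (2014).

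\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HLS]{HLS} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016).

\bibitem[HN]{HN} N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[HP1]{HP1} L.~Hille and M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. \textbf{142} (2006).

\bibitem[HP2]{HP2} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006); \emph{II}, ibid. \textbf{62} (2013).

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

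\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, \emph{Gluing silting objects}, Nagoya Math. J. \textbf{216} (2014).

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).

\bibitem[Se]{Se} E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011).

\bibitem[TU]{TU} Y.~Toda and H.~Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. \textbf{223} (2010).

\end{thebibliography}

\end{document}
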